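# Implementation by Finite Mechanisms Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which social choice correspondences can be implemented by *finite*, or by *bounded*, mechanisms, a problem that goes back to Jackson (1992). As in first-order coalition logic, we treat a mechanism as a first-order structure whose elements are actions. First, we show that implementability in undominated strategies is undecidable for both kinds of mechanism, already for *two agents with two strict preferences each*. Second, we show that Nash implementability by a finite mechanism is undecidable when mixed equilibria are taken into account. Consequently, these problems admit no effective characterisation, and there is no computable bound on the size of the mechanisms needed.

## 1 Introduction

*Implementation theory* asks whether a designer can set up a game in which rational play produces only acceptable outcomes. The designer does not know the agents' preferences. She has a *social choice correspondence*, which lists the acceptable outcomes for each preference profile, and she must choose one *mechanism* that works for all profiles.

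Two basic models of rational play are *Nash equilibrium* [Maskin, 1999] and the avoidance of *weakly dominated strategies* [Börgers, 1991; Jackson, 1992]. The general positive results for both use devices such as integer games, where an unwanted action is eliminated because one can always name a larger number. Jackson [1992] showed that these devices matter. Some correspondences cease to be implementable once the mechanism must be finite, or *bounded*, meaning that every dominated action is dominated by an undominated one.

This raised the problem of *characterising the correspondences that finite or bounded mechanisms can implement* (see also [Jackson, 2001]). Necessary conditions and sufficient conditions have been found. To the best of our knowledge, no characterisation is known for either solution concept, and decidability has been open even for finitely many outcomes and preferences.

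In this paper we prove that *no effective characterisation exists*. We start from the idea behind *first-order coalition logic* (FOCL) of Catta, Galimullin and Murano [2025]: in a one-step game, quantification over strategies is first-order quantification over actions. They use this to axiomatise FOCL, and to show it undecidable by letting the actions of two agents index the coordinates of a tiling. Implementability is a satisfiability problem of the same kind. However, an instance cannot impose arbitrary formulae on a mechanism. It can only rank outcomes and declare some of them acceptable. Our main step is to show that rankings suffice to enforce the matching rules of any tile set.

Section 2 gives the definitions, and Section 3 reviews earlier work. Section 4 extracts tilings from dominance, Section 5 proves the main theorems, and Section 6 lists what remains open.

## 2 Mechanisms and Implementation

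**Definition 1 (Instance).** An *instance* consists of agents $1,\dots,n$, a finite set $A$ of *outcomes*, a finite set $\Theta$ of *states*, a utility function $u_i^\theta:A\to\mathbb Q$ for each agent and state, and a *correspondence* $F$ assigning a non-empty set $F(\theta)\subseteq A$ to each state. A preference is *strict* if its utility function is injective.

**Definition 2 (Mechanism).** A *mechanism* consists of non-empty sets of *actions* $S_1,\dots,S_n$ and a map $g:S_1\times\dots\times S_n\to A$. It is *finite* if every $S_i$ is finite. We call the actions of agent 1 *rows*, and those of agent 2 *columns*.

Mechanisms are thus deterministic, and there are no transfers.

**Definition 3 (Dominance).** An action $x'$ of agent $i$ *dominates* $x$ at $\theta$ if it gives $i$ at least as much utility against every profile of the other agents' actions, and more against some profile. A mechanism is *bounded* if, at every state, each dominated action is dominated by an undominated one.

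Every finite mechanism is bounded.

**Definition 4 (Implementation).** For implementation in *undominated strategies*, let $\mathit{Out}(\theta)$ be the set of outcomes of profiles of actions undominated at $\theta$. For *Nash* implementation by a finite mechanism, let $\mathit{Out}(\theta)$ be the set of outcomes with positive probability in some mixed Nash equilibrium at $\theta$.

The mechanism implements $F$ *weakly* if $\emptyset\ne\mathit{Out}(\theta)\subseteq F(\theta)$ for all $\theta$, and *fully* if $\mathit{Out}(\theta)=F(\theta)$ for all $\theta$.

It Nash implements $F$ *ordinally* if, for all $\theta$:

1. every element of $F(\theta)$ is the outcome of a pure equilibrium;
2. for all utility functions inducing the preferences of $\theta$, every mixed equilibrium has all its outcomes in $F(\theta)$.

Ordinal implementation implies full implementation, which implies weak implementation.

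**Remark 1.** Write $F'\subseteq F$ if $F'$ is a correspondence with $F'(\theta)\subseteq F(\theta)$ for all $\theta$. A mechanism weakly implements $F$ iff it fully implements some $F'\subseteq F$. There are finitely many such $F'$, so undecidability of weak implementability carries over to full implementability.

**Example 1.** Take two agents and an atom $p_o$ for each outcome $o$. In FOCL, $(\!(x,y)\!)p_o$ says that the actions $x$ and $y$ lead to $o$. Put

$$x\sqsubseteq_1^\theta x' \;:=\; \forall y\bigvee_{u_1^\theta(o)\le u_1^\theta(o')}\big((\!(x,y)\!)p_o\wedge(\!(x',y)\!)p_{o'}\big).$$

Then $U_1^\theta(x):=\forall x'(x\sqsubseteq_1^\theta x'\to x'\sqsubseteq_1^\theta x)$ says that $x$ is undominated, and similarly for agent 2. Boundedness for agent 1 at $\theta$ is

$$\forall x\exists x'\,\big(x\sqsubseteq_1^\theta x'\wedge U_1^\theta(x')\big),$$

and $o\in\mathit{Out}(\theta)$ is $\exists x\exists y\,(U_1^\theta(x)\wedge U_2^\theta(y)\wedge(\!(x,y)\!)p_o)$.

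**Proposition 1.** *Weak and full implementability by a finite mechanism are in $\Sigma^0_1$, for both solution concepts. Weak and full implementability in undominated strategies by a bounded mechanism are in $\Pi^0_1$.*

*Proof.* Finite mechanisms can be enumerated, and $\mathit{Out}(\theta)$ can be computed for each. For mixed equilibria this follows from the decidability of the first-order theory of the reals.

For bounded mechanisms, use one sort per agent and read $(\!(x_1,\dots,x_n)\!)p_o$ as an $n$-ary predicate. Require that exactly one of these predicates holds of each profile. As in Example 1, we obtain a first-order sentence whose models are exactly the bounded mechanisms implementing $F$. Satisfiability is in $\Pi^0_1$ by Gödel's completeness theorem. ∎

## 3 Relation to Other Results

**Unrestricted mechanisms.** Implementability in pure Nash equilibrium is characterised by Moore and Repullo [1990] and, for two agents, also by Dutta and Sen [1991]. Their conditions can be checked on finite instances. Maskin [1999] and Mezzetti and Renou [2012] take mixed equilibria into account, but their general constructions are infinite. Restricted to finite deterministic mechanisms, their notions of implementation lie between our ordinal and weak notions.

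**Finite and bounded mechanisms.** For undominated strategies, Jackson [1992] gives a necessary condition, *strategy-resistance*, which amounts to strategy-proofness for single-valued correspondences. Mukherjee et al. [2019; 2024] give sufficient conditions, covering in particular the Pareto correspondence. Finite mechanisms achieve much more if lotteries and transfers are available [Chen et al., 2022], or if approximate implementation suffices [Abreu and Matsushima, 1992].

The closest earlier result is due to Carroll [2014]. He shows that, for undominated strategies, the number of actions needed cannot be bounded in terms of the numbers of agents and preferences. This leaves room for a bound that also depends on the number of outcomes. We show that no such bound is computable. Following a chain of dominating actions from one preference to another, as we do, is a familiar argument in this literature.

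**Logics for strategic reasoning.** The idea of indexing a grid by the actions of two agents comes from the undecidability proof for Strategy Logic [Mogavero et al., 2017], which Catta et al. [2025] adapt to FOCL. The exact complexity of Strategy Logic is the subject of [Pshenitsyn, 2026]. Mittelmann et al. [2022] synthesise mechanisms from specifications in a strategy logic. Lower bounds for such logics rely on the freedom to choose the formula, and so do not apply to the instances of Definition 1.

## 4 From Dominance to Tilings

A *tile set* is a non-empty finite set $T$ of positive integers with maps $\mathrm{west},\mathrm{east},\mathrm{south},\mathrm{north}$ from $T$ to the positive integers. Let $I$ be $\mathbb Z$ or $\mathbb Z/p\mathbb Z$ for some $p\ge1$. A *tiling* is a map $t:I^2\to T$ such that, for all $i,j$,

$$\mathrm{east}(t(i,j))=\mathrm{west}(t(i+1,j)),\qquad \mathrm{north}(t(i,j))=\mathrm{south}(t(i,j+1)).$$

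It is *periodic* if $I$ is finite. We use the following classical facts (see [Börger et al., 1997]).

- Existence of a tiling is $\Pi^0_1$-complete, and some tile sets have a tiling but no periodic one [Berger, 1966].
- Existence of a periodic tiling is $\Sigma^0_1$-complete [Gurevich and Koryakov, 1972].
- By compactness, $T$ has a tiling if it tiles the quadrant $\mathbb N^2$.

Dominance gives inequalities, while tilings require equalities. We therefore spread each tile over a $2\times2$ block of action profiles, and transmit each number along two routes with opposite signs. The squares in the next definition serve to handle mixed strategies.

**Definition 5 (Signals).** For $a,b\in\{0,1\}$, let $O_{ab}=\{(a,b,\tau)\mid\tau\in T\}$, and let $O$ be the union of these four sets. We call $a$ and $b$ the first and second *tag* of $(a,b,\tau)$. Its *signals* are:

| $(a,b)$ | $\mathrm{in}_1$ | $\mathrm{out}_1$ | $\mathrm{in}_2$ | $\mathrm{out}_2$ |
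|---|---|---|---|---|
| $(0,0)$ | $\mathrm{west}(\tau)$ | $\tau$ | $-\mathrm{south}(\tau)^2$ | $-\tau^2$ |
| $(1,0)$ | $\tau$ | $\mathrm{east}(\tau)$ | $\mathrm{south}(\tau)$ | $\tau$ |
| $(0,1)$ | $-\mathrm{west}(\tau)^2$ | $-\tau^2$ | $-\tau^2$ | $-\mathrm{north}(\tau)^2$ |
| $(1,1)$ | $-\tau^2$ | $-\mathrm{east}(\tau)^2$ | $\tau$ | $\mathrm{north}(\tau)$ |

For $i\in\{1,2\}$ and $c\in\{0,1\}$, put $v_i^c(o)=\mathrm{in}_i(o)$ if the $i$-th tag of $o$ is $c$, and $v_i^c(o)=\mathrm{out}_i(o)$ otherwise.

**Definition 6 (Grid Mechanism).** Given a tiling $t:I^2\to T$, the mechanism $g_t$ has $I\times\{0,1\}$ as its set of rows and as its set of columns, and

$$g_t((i,a),(j,b))=(a,b,t(i,j)).$$

The second component of an action is its *parity*. Its *successor* is given by $(i,0)^+=(i,1)$ and $(i,1)^+=(i+1,0)$.

The table and the matching rules give, for all rows $x$ and columns $y$,

$$\mathrm{in}_1(g_t(x^+,y))=\mathrm{out}_1(g_t(x,y)),\qquad \mathrm{in}_2(g_t(x,y^+))=\mathrm{out}_2(g_t(x,y)).\tag{1}$$

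We now show that a much weaker property already forces a tiling.

**Definition 7 (Dominance System).** A *dominance system* consists of disjoint non-empty sets $X_0,X_1$, disjoint non-empty sets $Y_0,Y_1$, and a map $g$ on $(X_0\cup X_1)\times(Y_0\cup Y_1)$ with $g(X_a\times Y_b)\subseteq O_{ab}$. In addition:

1. each $x\in X_a$ has a finitely supported distribution $P_x$ on $X_{1-a}$ such that, for all $y\in Y_0\cup Y_1$,
$$\mathbb E_{\xi\sim P_x}\,\mathrm{in}_1(g(\xi,y))\ge\mathrm{out}_1(g(x,y));$$
2. each $y\in Y_b$ has a finitely supported distribution $Q_y$ on $Y_{1-b}$ such that, for all $x\in X_0\cup X_1$,
$$\mathbb E_{\eta\sim Q_y}\,\mathrm{in}_2(g(x,\eta))\ge\mathrm{out}_2(g(x,y)).$$

Write $x\to x'$ if $P_x(x')>0$, and $y\to y'$ if $Q_y(y')>0$. Let $\tau(x,y)$ be the tile in $g(x,y)$. We use the following fact about a finitely supported random variable $K$ and a number $k>0$:

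$$\text{if }\ \mathbb EK\ge k\ \text{ and }\ \mathbb EK^2\le k^2,\ \text{ then }K=k\text{ with probability }1.\tag{2}$$

Indeed, $\mathbb E(K-k)^2\le k^2-2k^2+k^2=0$.

**Lemma 1.** *In a dominance system, let $x\in X_0$, $y\in Y_0$, $x\to x'$ and $y\to y'$. Then $\tau(x,y)=\tau(x',y)=\tau(x,y')=\tau(x',y')$.*

*Proof.* Put $k=\tau(x,y)$, and let $\xi\sim P_x$ and $\eta\sim Q_y$ be independent. By the table, for all $\bar x\in X_1$ and $\bar y\in Y_1$,

$$\text{(a) }\ \mathbb E\,\tau(\xi,y)\ge k,\qquad\qquad\text{(b) }\ \mathbb E\,\tau(\bar x,\eta)\ge\tau(\bar x,y),$$

$$\text{(c) }\ \mathbb E\,\tau(x,\eta)^2\le k^2,\qquad\quad\text{(d) }\ \mathbb E\,\tau(\xi,\bar y)^2\le\tau(x,\bar y)^2.$$

From (a) and (b) we get $\mathbb E\,\tau(\xi,\eta)\ge k$. From (c) and (d) we get $\mathbb E\,\tau(\xi,\eta)^2\le k^2$. By (2), $\tau(\xi,\eta)=k$ with probability 1.

Now (b) gives $\tau(\bar x,y)\le k$ whenever $x\to\bar x$, and (a) turns all these inequalities into equalities. Likewise, (d) gives $\tau(x,\bar y)\ge k$ whenever $y\to\bar y$, and (c) turns these into equalities. ∎

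**Lemma 2 (Tiling Lemma).** *If $T$ has a dominance system, then it has a tiling. If the system is finite, then $T$ has a periodic tiling.*

*Proof.* Let $x\in X_0$, $y\in Y_0$, $x\to x'\to x''$ and $y\to y'\to y''$. For $\xi\sim P_{x'}$, condition 1 of Definition 7 in the columns $y$ and $y'$ gives

$$\mathbb E\,\mathrm{west}(\tau(\xi,y))\ge\mathrm{east}(\tau(x',y)),\qquad \mathbb E\,\mathrm{west}(\tau(\xi,y'))^2\le\mathrm{east}(\tau(x',y'))^2.$$

By Lemma 1, $\tau(x',y)=\tau(x',y')=\tau(x,y)$. As $\xi$ takes values in $X_0$, the same lemma gives $\tau(\xi,y')=\tau(\xi,y)$. Hence (2) yields $\mathrm{west}(\tau(x'',y))=\mathrm{east}(\tau(x,y))$.

For $\eta\sim Q_{y'}$, condition 2 in the rows $x'$ and $x$ gives

$$\mathbb E\,\mathrm{south}(\tau(x',\eta))\ge\mathrm{north}(\tau(x',y')),\qquad \mathbb E\,\mathrm{south}(\tau(x,\eta))^2\le\mathrm{north}(\tau(x,y'))^2.$$

Lemma 1 and (2) similarly yield $\mathrm{south}(\tau(x,y''))=\mathrm{north}(\tau(x,y))$.

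Choose sequences $x_0\to x_1\to\cdots$ and $y_0\to y_1\to\cdots$ with $x_0\in X_0$ and $y_0\in Y_0$. Then $t(i,j)=\tau(x_{2i},y_{2j})$ tiles the quadrant. If the system is finite, both relations $\to$ contain cycles, and these alternate between the indices 0 and 1. Choosing the sequences along such cycles makes $t$ periodic. ∎

## 5 Complexity Profile of Implementation

### Undominated Strategies

Given $T$, define an instance $\mathcal U_T$ with two agents, outcomes $O$, states $\{0,1\}^2$, and $F(a,b)=O_{ab}$. At state $(a,b)$, agent 1 has preference $\succ_1^a$ and agent 2 has preference $\succ_2^b$.

The order $\succ_i^c$ ranks outcomes by $v_i^c$. Ties are broken first in favour of outcomes whose $i$-th tag is $c$. Remaining ties are broken in favour of the larger tile if the value is positive, and of the smaller tile if it is negative.

The sign of $v_i^c(o)$ determines the other agent's tag of $o$, so $\succ_i^c$ is strict. The table gives two further properties.

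- **(P1)** If the $i$-th tag of $o'$ is $c$ and that of $o$ is $1-c$, then $o'\succ_i^c o$ iff $\mathrm{in}_i(o')\ge\mathrm{out}_i(o)$.
- **(P2)** The order $\succ_1^a$ ranks the tiles in opposite ways in $O_{a0}$ and $O_{a1}$. The order $\succ_2^b$ does so in $O_{0b}$ and $O_{1b}$.

**Lemma 3.** *For every tiling $t$, the mechanism $g_t$ is bounded and weakly implements $F$ in undominated strategies.*

*Proof.* Consider agent 1 with preference $\succ_1^a$. By (1) and (P1), every row $x$ of parity $1-a$ is worse than $x^+$ in every column.

Suppose that a row $x$ of parity $a$ is dominated by $x'$. Replacing $x'$ by its successor if necessary, we may assume that $x'$ has parity $a$. Each of the two rows carries the same tile in the columns $(j,0)$ and $(j,1)$. By (P2), $x'$ is at least as good as $x$ in both columns only if its tile there equals that of $x$. So the two rows have identical outcomes, a contradiction.

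Hence the undominated rows are exactly those of parity $a$, and each other row is dominated by one of them. The same argument applies to columns. Thus $g_t$ is bounded, and $\emptyset\neq\mathit{Out}(a,b)\subseteq O_{ab}$. ∎

**Lemma 4.** *If a bounded mechanism weakly implements $F$ in undominated strategies, then $T$ has a tiling. If the mechanism is finite, then $T$ has a periodic tiling.*

*Proof.* Let $X_a$ be the set of rows undominated under $\succ_1^a$, and $Y_b$ the set of columns undominated under $\succ_2^b$. These sets are non-empty, and $g(X_a\times Y_b)\subseteq O_{ab}$. As the sets $O_{ab}$ are disjoint, $X_0\cap X_1=Y_0\cap Y_1=\emptyset$.

A row $x\in X_a$ is therefore dominated under $\succ_1^{1-a}$. By boundedness it is dominated by some $x'\in X_{1-a}$. By (P1), $\mathrm{in}_1(g(x',y))\ge\mathrm{out}_1(g(x,y))$ for all $y\in Y_0\cup Y_1$. Let $P_x$ be concentrated on $x'$, and define $Q_y$ in the same way. This is a dominance system, so Lemma 2 applies. ∎

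**Theorem 1.** *For every $n\ge2$, weak implementability in undominated strategies is $\Sigma^0_1$-complete for finite mechanisms and $\Pi^0_1$-complete for bounded mechanisms. Full implementability is undecidable in both cases. This holds even if all preferences are strict, two agents have two preferences each, and any further agent has one.*

*Proof.* Let $n=2$. By Lemmas 3 and 4, $\mathcal U_T$ is weakly implementable by a finite mechanism iff $T$ has a periodic tiling, and by a bounded mechanism iff $T$ has a tiling. Proposition 1 gives the upper bounds, and Remark 1 covers full implementation.

For $n>2$, give each further agent one arbitrary strict preference. In Lemma 3, give her a single action. In Lemma 4, define $X_a$ and $Y_b$ in the whole mechanism, and evaluate $g$ at a fixed undominated action of each further agent. The proofs are otherwise unchanged. ∎

**Corollary 1.** *Consider undominated strategies, and two agents with two strict preferences each.*

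1. *No computable function of $|A|$ bounds the number of actions needed by finitely implementable instances, for either weak or full implementation.*
2. *Some instance is fully implemented by a bounded mechanism, but is not even weakly implemented by any finite one.*

*Proof.* A computable bound would make implementability decidable by exhaustive search. For the second claim, take $T$ with a tiling $t$ but no periodic tiling. By Lemma 3, $g_t$ fully implements some $F'\subseteq F$. By Lemma 4, no finite mechanism weakly implements $F'$. ∎

**Remark 2.** For weak implementation with strict preferences, the parameters of Theorem 1 are the least possible. Suppose that only one agent has several preferences. Then $F$ is weakly implementable by a bounded mechanism iff there is a non-empty menu $C\subseteq A$ whose best element for her is acceptable at every state. This condition is decidable.

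Given such a menu, let her choose from it. Conversely, fix undominated actions of the others, and let $C$ be the set of outcomes she can reach. By boundedness, her best element of $C$ is reached by an undominated action.

### Nash Equilibrium

Against an indifferent opponent, every best reply is part of an equilibrium. This links equilibria to dominance through a standard fact [Arrow et al., 1953], whose proof we include. We write $u(P,y)$ for the expected utility of a distribution $P$ on rows against a column $y$.

**Lemma 5.** *Fix a finite two-agent mechanism and a utility function $u$ of agent 1. For every row $x$ there is a distribution $P$ on rows such that $u(P,y)\ge u(x,y)$ for all columns $y$, and every row in the support of $P$ is a best reply to some fully mixed strategy.*

*Proof.* Maximise $\sum_y u(P,y)$ over distributions $P$, subject to $u(P,y)\ge u(x,y)$ for all $y$. This linear programme is feasible and bounded. By duality, there are $\lambda_y\ge0$ such that an optimal $P$ maximises $\sum_y(1+\lambda_y)u(P,y)$ over all distributions. Normalising the weights $1+\lambda_y$ gives the fully mixed strategy. ∎

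Given $T$, define a two-agent instance $\mathcal N_T$. Its outcomes are those of $O$ and seven more: $\ell_i^c$ and $w_i$, for $i\in\{1,2\}$ and $c\in\{0,1\}$, and $z$. Put

$$B_i^c=O\cup\{\ell_i^c,w_i\},$$

and let $M$ exceed the absolute value of every signal. For each $i$ and $c$ there are two states.

- At $\alpha_i^c$, agent $i$ has utility $v_i^c$ on $O$, utility $M$ at $\ell_i^c$, utility $-M$ at $w_i$, and utility $-M-1$ outside $B_i^c$. The other agent is indifferent. We set $F(\alpha_i^c)=B_i^c$.
- At $\beta_i^c$, agent $i$ has utility 1 on $B_i^c$ and 0 elsewhere. The other agent has utility 0 on $B_i^c$ and 1 elsewhere. The set $F(\beta_i^c)$ consists of $\ell_i^c$, $w_i$, and the outcomes in $O$ whose $i$-th tag is $c$.

The states $\alpha_i^c$ will supply the inequalities of a dominance system, and the states $\beta_i^c$ its tags.

**Lemma 6.** *If a finite mechanism weakly Nash implements $F$, then $T$ has a periodic tiling.*

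*Proof.* Let $X_a$ be the set of rows all of whose outcomes lie in $B_1^a$. Let $Y_b$ be the set of columns all of whose outcomes lie in $B_2^b$.

At $\alpha_1^a$, agent 2 is indifferent. So a row that is a best reply to a fully mixed strategy forms an equilibrium with that strategy. All outcomes of the row then lie in $F(\alpha_1^a)$, so the row belongs to $X_a$. In particular, $X_a\ne\emptyset$. Symmetrically, $Y_b\neq\emptyset$.

At $\beta_1^a$, any $x\in X_a$ forms an equilibrium with any column $y$. Indeed, agent 1 gets her maximum, and agent 2 gets 0 whatever she does. Hence $g(x,y)\in F(\beta_1^a)$. Together with the symmetric statement for columns, this gives

$$g(X_a\times Y_b)\subseteq F(\beta_1^a)\cap F(\beta_2^b)=O_{ab}.$$

It follows that $X_0\cap X_1=Y_0\cap Y_1=\emptyset$.

For $x\in X_a$, apply Lemma 5 at $\alpha_1^{1-a}$. By the second paragraph, the resulting distribution $P_x$ is supported on $X_{1-a}$. On the columns in $Y_0\cup Y_1$, its inequalities are exactly condition 1 of Definition 7. Condition 2 is obtained symmetrically. We thus have a finite dominance system, and Lemma 2 applies. ∎

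The converse extends $g_t$ with auxiliary rows and columns. Its proof is in the Appendix.

**Lemma 7.** *If $T$ has a periodic tiling, then a finite mechanism ordinally Nash implements some $F'\subseteq F$.*

**Theorem 2.** *For every $n\ge2$, weak Nash implementability by a finite mechanism is $\Sigma^0_1$-complete. Moreover, implementability by a finite mechanism is undecidable for every notion that is implied by ordinal Nash implementation and implies weak Nash implementation. Both statements hold for instances with eight states.*

*Proof.* Let $n=2$. By Lemmas 6 and 7, $\mathcal N_T$ is weakly implementable iff $T$ has a periodic tiling. The upper bound is Proposition 1. For any intermediate notion, the same lemmas show that $T$ has a periodic tiling iff one of the finitely many $F'\subseteq F$ is implementable under that notion.

For $n>2$, let the further agents be indifferent at all states. In Lemma 7, give each a single action. In Lemma 6, fix an action for each of them. Every equilibrium of the remaining two-agent game is then an equilibrium of the whole game. ∎

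As in Corollary 1, there is no computable bound on the size of a weakly or fully Nash implementing mechanism in terms of the instance.

## 6 Discussion

We showed that implementability by finite mechanisms is undecidable, both in undominated strategies and in mixed Nash equilibrium. For undominated strategies the same holds for bounded mechanisms, and these implement strictly more than finite ones even on finite instances. So Jackson's problem has no answer in the form of a condition that can be checked on finite instances. In particular, every decidable sufficient condition misses some implementable correspondence, and every decidable necessary condition admits a non-implementable one.

Three questions remain open. First, Theorem 2 uses set-valued correspondences and states where one agent is indifferent. We do not know whether it holds for single-valued correspondences, or for strict preferences. Second, the Tiling Lemma needs each action profile to carry a single tile, so our results do not cover mechanisms whose outcomes are lotteries. Third, it would be interesting to apply dominance systems to other solution concepts, such as iterated dominance and undominated Nash equilibrium.

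## Technical Appendix

**Lemma 7.** *If $T$ has a periodic tiling, then a finite mechanism ordinally Nash implements some $F'\subseteq F$.*

*Proof.* Take a tiling $t$ with $I=\mathbb Z/p\mathbb Z$. Doubling the period if necessary, assume $p\ge2$. Call the actions of $g_t$ *main*. Under the successor map they form a cycle of length $2p\ge4$, so the predecessor $x^-$ of a main action $x$ differs from $x^+$.

Add auxiliary columns $C_{xy}$ and rows $R_{xy}$ for every main row $x$ and main column $y$. Add one more auxiliary column $C_*$ and row $R_*$. Extend $g_t$ to a mechanism $g$ as follows, where $x'$ and $y'$ are main:

$$g(x',C_{xy})=\begin{cases}g_t(x',y)&\text{if }x'\in\{x,x^+\},\\ \ell_1^a&\text{if }x'\ne x\text{ and both have parity }a,\\ w_1&\text{otherwise,}\end{cases}$$

$$g(R_{xy},y')=\begin{cases}g_t(x,y')&\text{if }y'\in\{y,y^+\},\\ \ell_2^b&\text{if }y'\ne y\text{ and both have parity }b,\\ w_2&\text{otherwise.}\end{cases}$$

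Also put $g(x',C_*)=w_1$ and $g(R_*,y')=w_2$. Every pair of auxiliary actions has outcome $z$.

Let $F'(\theta)$ be the intersection of $F(\theta)$ with the range of $g$. We check the states $\alpha_1^a$ and $\beta_1^a$. The states of agent 2 are symmetric, using the second equation of (1).

Call an outcome *safe* if it lies in $B_1^a$. Call a row *proper* if it is main and has parity $a$. All outcomes of a proper row are safe. Every other row has an unsafe outcome: an auxiliary row contains $z$, and a main row of parity $1-a$ contains $\ell_1^{1-a}$ because $p\ge2$.

*State $\beta_1^a$.* Both utility functions take two values, so all their representations have the same equilibria. Agent 1 can guarantee a safe outcome, so the outcome of an equilibrium is safe with probability 1. If she used an improper row with positive probability, agent 2 could obtain an unsafe outcome with positive probability and would deviate. Hence only proper rows are used.

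Conversely, a proper row forms a pure equilibrium with every column. The outcomes of proper rows are exactly the elements of $F'(\beta_1^a)$, as required.

*State $\alpha_1^a$: all equilibrium outcomes are safe.* We show that every row $r$ has a proper row $r^*$ that is at least as good in every column. Safe outcomes are better than unsafe ones, so it suffices to consider the columns where the outcome of $r$ is safe.

- If $r$ is proper, take $r^*=r$. If $r=R_*$, it has no safe outcome, and any proper row will do.
- If $r=R_{xy}$, its safe outcomes are those copied from row $x$ in the columns $y$ and $y^+$. Take $r^*=x$ if $x$ is proper, and $r^*=x^+$ otherwise. The utilities in these two columns are equal, by (1) in the latter case.
- If $r$ is main with parity $1-a$, take $r^*=r^+$. The utilities are equal in the main columns by (1), and also in $C_*$. It remains to consider $C_{xy}$.
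  - If $x$ has parity $1-a$, the outcome of $r$ is safe only when $r=x$. Then (1) gives equal utilities.
  - If $x$ has parity $a$ and $r^+\neq x$, then $r^+$ receives the best outcome $\ell_1^a$.
  - If $r^+=x$, then $r=x^-\ne x^+$. So $r$ receives $w_1$, while $r^+$ receives a better outcome from $O$.

Moreover, $r^*$ is strictly better than $r$ in every column where the outcome of $r$ is unsafe. So $r$ is not a best reply to any strategy that gives such a column positive probability. These comparisons use only the ranking of outcomes. Thus, for every representation, all equilibrium outcomes are safe and lie in $F'(\alpha_1^a)$.

*State $\alpha_1^a$: attainment.* Agent 2 is indifferent, so it suffices to show that each element of $F'(\alpha_1^a)$ is a best outcome for agent 1 in some column. This is clear for $\ell_1^a$, and $w_1$ is best in $C_*$.

Every other element has the form $g_t(x,y)$ or $g_t(x^+,y)$ with $x$ of parity $1-a$. These two outcomes occur in $C_{xy}$ and have equal utility by (1). The remaining outcomes in that column are $\ell_1^{1-a}$, $w_1$ and $z$, all of which are worse.

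Hence $g$ ordinally Nash implements $F'$. ∎
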